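\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\num}[1]{\langle #1\rangle}

\title{Improved Inapproximability Results for Two-Dimensional\\ Geometric and Vector Bin Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the asymptotic approximability of bin packing in two dimensions.
For rectangles, the best known lower bound has been $1+\frac{1}{2196}$ since the work of Chleb\'ik and Chleb\'ikov\'a. We raise it to $1.016$, both with and without rotations.
As a second result, we raise the lower bound for two-dimensional Vector Bin Packing from $\frac{600}{599}$ to $1.029$, and the one for Vector Bin Covering from $\frac{998}{997}$ to $1.022$.
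These bounds assume $NP\neq ZPP$. Under $P\neq NP$ we obtain smaller constants, which still improve each of the previous bounds.
All results are proven by a reduction from linear equations modulo $2$ that needs no dummy items.
\end{abstract}

\section{Introduction}

In the Geometric Bin Packing problem, the input is a set of rectangles with widths and heights in $(0,1]$. They have to be placed axis-parallel and with disjoint interiors into as few unit squares as possible. In the variant \emph{with rotations}, each rectangle may be turned by $90^\circ$. Demand Bin Packing is a relaxation of the variant without rotations. Here a rectangle of width $w$ receives only a bin and an interval $[x,x+w)\subseteq[0,1]$. In each bin, the rectangles whose intervals contain a common point must have total height at most $1$.

In the Vector Bin Packing problem, the items are vectors in $[0,1]^2$. A set of items fits into a bin if its sum is at most $1$ in both coordinates, and again the number of bins is minimized. In Vector Bin Covering, we look for as many disjoint sets as possible whose sums are at least $1$ in both coordinates.

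A packing algorithm has \emph{asymptotic ratio} $\rho$ if it uses at most $\rho\cdot\OPT+o(\OPT)$ bins. A covering algorithm has this ratio if it covers at least $\OPT/\rho-o(\OPT)$ bins. In one dimension, bin packing admits every asymptotic ratio greater than $1$ \cite{FL81}. In two dimensions this fails, but the known lower bounds exceed $1$ by less than two thousandths. Narrowing the distance to the upper bounds is a well-known open problem \cite{CKPT17,Ray}.

\paragraph*{Related Work}
\subparagraph*{Geometric Bin Packing:}
Caprara \cite{Cap08} gave an algorithm with asymptotic ratio about $1.691$. It was improved by Bansal, Caprara and Sviridenko \cite{BCS09}, by Jansen and Pr\"adel \cite{JP16}, and by Bansal and Khan \cite{BK14}, who reached $1+\ln\frac32+\eps\approx1.406$.
Bansal, Correa, Kenyon and Sviridenko \cite{BCKS06} ruled out an asymptotic approximation scheme. Chleb\'ik and Chleb\'ikov\'a \cite{CC09} obtained the explicit lower bounds $1+\frac1{2196}$ without rotations and $1+\frac1{3792}$ with rotations.
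The approximability of Demand Bin Packing was first studied by Albers, G\'alvez and \"Ozdemir \cite{AGO25}. Recently, Kar et al.\ \cite{KKRSV26} transferred both the ratio $1.406$ and the bound $1+\frac1{2196}$ to this problem.

\subparagraph*{Vector Bin Packing:}
In two dimensions, Kulik, Mnich and Shachnai \cite{KMS23} achieved the asymptotic ratio $\frac43+\eps$. The first hardness reduction is due to Woeginger \cite{Woe97}. Ray \cite{Ray} repaired an oversight in it, which also affects a later claimed bound of $\frac{391}{390}$. He proved the lower bounds $\frac{600}{599}$ for packing and $\frac{998}{997}$ for covering. Sandeep \cite{San21} showed a lower bound of $\Omega(\log d)$ in large dimension $d$, which does not apply to $d=2$.

\subparagraph*{Set Packing:}
The explicit two-dimensional bounds above start from 3-Dimensional Matching with bounded degree, which is hard to approximate within $\frac{95}{94}$ \cite{CC06}. Much larger gaps are known for packing sets of large size \cite{HSS06,LST25}. They are of limited use here, since a bin that misses one of its many items wastes little space.

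\paragraph*{New Results}

We prove two hardness results. The first one concerns rectangles.

\begin{theorem}\label{thm:geo}
Unless $NP=ZPP$, no polynomial-time algorithm has asymptotic ratio $1.016$ for Geometric Bin Packing, with or without rotations, or for Demand Bin Packing. Unless $P=NP$, the same holds for the ratio $1.0023$.
\end{theorem}

The second one concerns vectors.

\begin{theorem}\label{thm:vec}
Unless $NP=ZPP$, no polynomial-time algorithm has asymptotic ratio $1.029$ for two-dimensional Vector Bin Packing, or $1.022$ for two-dimensional Vector Bin Covering. Unless $P=NP$, the same holds for the ratios $1.0043$ and $1.0032$.
\end{theorem}

Both theorems hold even if all sizes have a common denominator that is polynomial in the number of items. Table~\ref{tab:results} compares them with the earlier bounds. The excess over $1$ grows by a factor of $35$ for Geometric Bin Packing and by a factor of $17$ for Vector Bin Packing. We do not determine the exact approximation thresholds.

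\begin{table}[ht]
\centering
\begin{tabular}{l|lll}
 & previous, $P\ne NP$ & new, $P\ne NP$ & new, $NP\neq ZPP$\\ \hline
Geometric Bin Packing & $1.00046$ \cite{CC09} & $1.0023$ & $1.016$\\
\quad with rotations & $1.00026$ \cite{CC09} & $1.0023$ & $1.016$\\
Demand Bin Packing & $1.00046$ \cite{KKRSV26} & $1.0023$ & $1.016$\\
Vector Bin Packing & $1.00167$ \cite{Ray} & $1.0043$ & $1.029$\\
Vector Bin Covering & $1.00100$ \cite{Ray} & $1.0032$ & $1.022$
\end{tabular}
\caption{Lower bounds on the asymptotic ratio in two dimensions.}
\label{tab:results}
\end{table}

The improvement has three sources. First, we start from a packing problem with sets of size six that has a large gap. Second, the earlier reductions create an item for every set, and the items of unused sets occupy extra bins that dilute the gap. We let four copies of the instance share these items, so that almost all of them are used. Third, we check the six elements of a set with only twelve rectangles, arranged in a $3\times4$ grid.

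Several ingredients are known. Writing identifiers into the digits of item sizes is classical \cite{GJ79}. Perturbing the two coordinates in opposite directions is taken from \cite{Woe97,BCKS06}. One set per satisfying assignment of an equation, with a sparse graph of conflicts, is used by Trevisan \cite{Tre01} and by Hazan, Safra and Schwartz \cite{HSS06}. Our counting is a first-moment argument in the style of Bollob\'as \cite{Bol81}; random sparsification is applied to set packing in \cite{LST25}. Lemma~\ref{lem:det} is an amplifier argument like those in \cite{BK03,CC06}. Shifting one solution by a subgroup to obtain several disjoint ones appears in Chan's work on almost-coloring \cite{Chan16}.

\paragraph*{Notation}

From now on, $\eps:=10^{-6}$. We write $\ell(x):=x\ln x$ with $\ell(0):=0$, and
\[\varphi(x):=2\ell(1-x)-\ell(x).\]
We use the standard bounds $e^{nH(k/n)}/(n+1)\le\binom nk\le e^{nH(k/n)}$, where $H(x):=-\ell(x)-\ell(1-x)$.

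\paragraph*{Organization of this Paper}

In Section~\ref{sec:wired} we introduce wired systems of equations and prove a gap for them, first by a randomized and then by a deterministic reduction. In Section~\ref{sec:vec} we turn such a system into vectors and prove Theorem~\ref{thm:vec}. In Section~\ref{sec:geo} we turn it into rectangles and prove Theorem~\ref{thm:geo}. In both cases we describe the items, show that a good assignment yields a packing with few bins, and then show that every full bin has the intended content.

\section{Hardness of Wired Equations}\label{sec:wired}

We write an equation modulo $2$ as $uvw=s$, where $u,v,w$ are distinct variables with values in $\{-1,1\}$ and $s\in\{-1,1\}$. The only hardness result we use is H\aa stad's theorem in its bounded-occurrence form.

\begin{theorem}[H\aa stad \cite{Has01}; for bounded occurrence see \cite{HSS06,CC06}]\label{thm:hastad}
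For every $\gamma\in(0,\frac14)$ there is a constant $B$ such that the following is NP-hard. Given a set of such equations in which every variable occurs at most $B$ times, distinguish the case that some assignment satisfies at least a fraction $1-\gamma$ of them from the case that every assignment satisfies at most a fraction $\frac12+\gamma$.
\end{theorem}

A \emph{system} has variables $V=V_1\mathbin{\dot\cup} V_2\mathbin{\dot\cup} V_3$ and equations numbered $1,\dots,N$. Equation $C$ reads $v_1(C)v_2(C)v_3(C)=s(C)$ with $v_j(C)\in V_j$. Let $O_v$ be the set of equations containing $v$, and let $n_v:=|O_v|$. Note that $\sum_v n_v=3N$. The system is a \emph{Yes-instance} if some assignment satisfies at least $(1-\eps)N$ equations. It is a \emph{No-instance} if
\begin{equation}\label{eq:no}
\sum_{C=1}^N s(C)\,t(v_1(C))\,t(v_2(C))\,t(v_3(C))\le\eps N\qquad\text{for all }t:V\to[-1,1].
\end{equation}

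\begin{lemma}\label{lem:system}
For every integer $D\geq1$ there is a constant $B'$ such that it is NP-hard to distinguish Yes-instances from No-instances among the systems with $D\le n_v\le B'$ for all $v$.
\end{lemma}

\begin{proof}
We apply Theorem~\ref{thm:hastad} with $\gamma=\eps/9$ and delete variables that do not occur. We take three copies of each variable, one in each $V_j$. For each equation and each of the six orderings of its variables, we write down the equation on the $j$-th copy of the $j$-th variable, $j=1,2,3$. Finally we repeat every equation $D$ times. In the first case of Theorem~\ref{thm:hastad} we obtain a Yes-instance.

Consider the second case. Let $p(y)$ be the average of $s\,y_uy_vy_w$ over the original equations. This polynomial is multilinear and odd, and it is at most $2\gamma$ on sign vectors. Hence $|p|\le2\gamma$ if all arguments lie in $[-1,1]$, and $|p|\le54\gamma$ if they lie in $[-3,3]$. Let $t_j$ be the restriction of $t$ to $V_j$. The left side of \eqref{eq:no}, divided by $N$, is the symmetric trilinear form of $p$ evaluated at $(t_1,t_2,t_3)$. By polarization it equals
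\[\frac1{48}\sum_{b\in\{-1,1\}^3}b_1b_2b_3\;p(b_1t_1+b_2t_2+b_3t_3)\le\frac{8\cdot54\gamma}{48}=\eps.\qedhere\]
\end{proof}

Below, $D$ is a sufficiently large constant. Since $N\ge D$, we may assume that $N$ is large as well.

\paragraph*{Construction}

A \emph{pattern} of equation $C$ is a vector $a\in\{-1,1\}^3$ with $a_1a_2a_3=s(C)$. Each equation has four patterns. A \emph{class} is a pair $(i,j)$ with $i\in\{1,2\}$ and $j\in\{1,2,3\}$. A \emph{wiring} consists of a permutation $\pi_{ij}$ of $\{1,\dots,N\}$ for each class, such that $\pi_{ij}(O_v)=O_v$ for all $v\in V_j$. Equation $C$ with pattern $a$ occupies in class $(i,j)$ the \emph{slot}
\[\sigma_{ij}(C,a):=\begin{cases}C&\text{if }a_j=-1,\\ \pi_{ij}(C)&\text{if }a_j=1.\end{cases}\]

A \emph{selection} gives each equation either one of its patterns or the symbol $\bot$. Its \emph{defect} is the fraction of equations with $\bot$. It is \emph{valid} if no two equations occupy the same slot in the same class. For $v\in V_j$, let $P_v$ and $M_v$ be the sets of equations in $O_v$ whose selected pattern has $a_j=1$ and $a_j=-1$, respectively. Then the selection is valid if and only if
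\begin{equation}\label{eq:valid}
\pi_{1j}(P_v)\cap M_v=\pi_{2j}(P_v)\cap M_v=\emptyset\qquad\text{for all }j\text{ and }v\in V_j.
\end{equation}

We will choose the wiring so that, in a No-instance, every valid selection has a large defect. We start with the probability of \eqref{eq:valid} for one variable. Let $P$ and $M$ be disjoint subsets of an $n$-element set, with $|P|=xn$ and $|M|=yn$, and let $\delta:=1-x-y$. A uniformly random permutation maps $P$ into the complement of $M$ with probability $\binom{(1-y)n}{xn}/\binom{n}{xn}$. Hence two independent permutations both do so with probability at most
\begin{equation}\label{eq:prob}
(n+1)^2\exp\Big(n\big(2\ell(1-x)+2\ell(1-y)-2\ell(\delta)\big)\Big).
\end{equation}

\paragraph*{Two Inequalities}

\begin{lemma}\label{lem:phi}
Fix $\delta\in[0,1)$, let $x$ run from $0$ to $(1-\delta)/2$, and put $y:=1-\delta-x$. Then $\varphi(x)+\varphi(y)$ strictly increases while $xy<\delta^2$ and strictly decreases while $xy>\delta^2$. For $\delta\le\frac13$ its maximum is $2\ell(\delta)+\ell(1+\delta)$. For $\delta\geq\frac13$ its maximum is attained at $x=y$.
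\end{lemma}

\begin{proof}
We have $\varphi'(x)=-\ln\big(x(1-x)^2\big)-3$. So the derivative of $\varphi(x)+\varphi(y)$ has the sign of
\begin{equation}\label{eq:factor}
y(1-y)^2-x(1-x)^2=(y-x)(\delta^2-xy).
\end{equation}
The product $xy$ increases from $0$ to $(1-\delta)^2/4$, and it reaches $\delta^2$ exactly if $\delta\le\frac13$. It remains to compute the value at $xy=\delta^2$, which is $0$ for $\delta=0$.

For $\delta>0$ we have $(1-x)(1-y)=\delta(1+\delta)$ at this point. By \eqref{eq:factor}, the numbers $x(1-x)^2$ and $y(1-y)^2$ are equal. Their product is $\delta^4(1+\delta)^2$, so both are $\delta^2(1+\delta)$. Since $\varphi(x)=2\ln(1-x)-x\ln\big(x(1-x)^2\big)$, we get
\[\varphi(x)+\varphi(y)=2\ln\big(\delta(1+\delta)\big)-(1-\delta)\ln\big(\delta^2(1+\delta)\big)=2\ell(\delta)+\ell(1+\delta).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:G}
For all $x,y,\delta\ge0$ with $x+y+\delta=1$,
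\[G(x,y,\delta):=3\varphi(x)+3\varphi(y)-7\ell(\delta)+2\ell(1-\delta)-(1-\delta)\ln2\;\le\;\delta\ln32-0.615.\]
\end{lemma}

\begin{proof}
Let $\psi(\delta)$ be the maximum of $G$ for fixed $\delta$. For $\delta\le\frac13$, Lemma~\ref{lem:phi} gives
\[\psi(\delta)=-\ell(\delta)+2\ell(1-\delta)+3\ell(1+\delta)-(1-\delta)\ln2,\qquad \psi'(\delta)=\ln\frac{2(1+\delta)^3}{\delta(1-\delta)^2}.\]
Thus $\psi'(\delta)-\ln32$ has the sign of
\[(1+\delta)^3-16\delta(1-\delta)^2=(1-3\delta)(1-10\delta+5\delta^2).\]
It is positive below $\delta_0:=1-2/\sqrt5$ and negative between $\delta_0$ and $\frac13$.

For $\delta\geq\frac13$, Lemma~\ref{lem:phi} gives
\[\psi(\delta)=-7\ell(\delta)-\ell(1-\delta)+2(1-\delta)\ln2+6(1+\delta)\ln\tfrac{1+\delta}2,\qquad \psi'(\delta)=\ln\frac{(1-\delta)(1+\delta)^6}{256\,\delta^7}.\]
This derivative is decreasing and equals $\ln32$ at $\frac13$.

Therefore the continuous function $\psi(\delta)-\delta\ln32$ is maximal at $\delta_0$. We have $(1-\delta_0)^2=\frac45$ and $(1+\delta_0)^3=16\delta_0\cdot\frac45$, so the maximum is
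\[\psi(\delta_0)-\delta_0\psi'(\delta_0)=\ln\frac{(1-\delta_0)^2(1+\delta_0)^3}{2}=\ln\frac{128\,\delta_0}{25}<\ln 0.54054<-0.615.\qedhere\]
\end{proof}

\paragraph*{Random Wiring}

In a \emph{random wiring}, the restrictions of the permutations $\pi_{ij}$ to the sets $O_v$, $v\in V_j$, are independent and uniformly distributed.

\begin{lemma}\label{lem:rand}
Let $D$ be sufficiently large. In a No-instance with a random wiring, with probability at least $\frac34$ every valid selection has defect greater than $0.177$.
\end{lemma}

\begin{proof}
The \emph{profile} of a selection lists, for each variable $v$, the numbers $x_v:=|P_v|/n_v$, $y_v:=|M_v|/n_v$ and $\delta_v:=1-x_v-y_v$. There are at most $\prod_v(n_v+1)^2$ profiles. The profile determines the defect $\delta$, because $\sum_vn_v\delta_v=3\delta N$.

First, we count the selections with a fixed profile, valid or not. We define
\[w_v(\bot):=\delta_v^{1/3},\qquad w_v(1):=\frac{2^{1/3}x_v}{(1-\delta_v)^{2/3}},\qquad w_v(-1):=\frac{2^{1/3}y_v}{(1-\delta_v)^{2/3}},\qquad t(v):=\frac{x_v-y_v}{(1-\delta_v)^{2/3}},\]
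where the last three numbers are $0$ if $\delta_v=1$. Note that $|t(v)|\le1$. Consider an equation $C$ and abbreviate $v_j:=v_j(C)$. We give it the weight $\prod_jw_{v_j}(a_j)$ if it has pattern $a$, and the weight $\prod_jw_{v_j}(\bot)$ if it has $\bot$. The sum of these five weights is
\begin{align*}
Z_C&=\prod_jw_{v_j}(\bot)+\frac12\prod_j\big(w_{v_j}(1)+w_{v_j}(-1)\big)+\frac{s(C)}2\prod_j\big(w_{v_j}(1)-w_{v_j}(-1)\big)\\
&=\prod_j\delta_{v_j}^{1/3}+\prod_j(1-\delta_{v_j})^{1/3}+s(C)\prod_jt(v_j)\;\le\;1+s(C)\prod_jt(v_j),
\end{align*}
by the inequality of arithmetic and geometric means.

Let the weight of a selection be the product of the weights of its equations. By \eqref{eq:no} and $1+z\le e^z$, all selections together have weight $\prod_CZ_C\le e^{\eps N}$. Every selection with the fixed profile has the same weight $W>0$, where
\[\ln W=\sum_v\frac{n_v}3\Big(\ell(\delta_v)+3\ell(x_v)+3\ell(y_v)+(1-\delta_v)\ln2-2\ell(1-\delta_v)\Big).\]
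So there are at most $e^{\eps N}/W$ of them.

Next, we multiply this number by the bound \eqref{eq:prob} for every variable. The expected number of valid selections with the fixed profile is then at most
\[\prod_v(n_v+1)^2\cdot\exp\Big(\eps N+\sum_v\frac{n_v}3G(x_v,y_v,\delta_v)\Big)\le\prod_v(n_v+1)^2\cdot\exp\big(N(\eps+\delta\ln32-0.615)\big),\]
where we used Lemma~\ref{lem:G}.

Last, we sum over the profiles with $\delta\le0.177$. We have $0.177\ln32<0.6135$. Since $n_v\ge D$, we also have $\sum_v4\ln(n_v+1)\le12N\ln(D+1)/D$. For large $D$, the expected number of valid selections with defect at most $0.177$ is therefore below $e^{-0.001N}\le\frac14$.
\end{proof}

\paragraph*{Deterministic Wiring}

The previous lemma needs independent random choices for all variables. A weaker bound follows from a property that can be checked for each variable separately.

\begin{lemma}\label{lem:det}
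Let $D$ be sufficiently large. We can compute a wiring in polynomial time such that, in a No-instance, every valid selection has defect greater than $0.026$.
\end{lemma}

\begin{proof}
Let $\eta:=10^{-4}$. We first show that every set of size $n\ge D$ has two permutations with the following property. If both map a set $P$ of size $xn$ into the complement of a set $M$ of size $yn$ that is disjoint from $P$, then
\begin{equation}\label{eq:expand}
\min\{x,y\}<6\delta+\eta,\qquad\text{where }\delta=1-x-y.
\end{equation}
There are at most $\exp(-n(\ell(x)+\ell(y)+\ell(\delta)))$ pairs $(P,M)$ with given sizes. By \eqref{eq:prob}, for two random permutations the expected number of pairs that satisfy the hypothesis is at most $(n+1)^2e^{nF}$, where $F:=\varphi(x)+\varphi(y)-3\ell(\delta)$.

Suppose that \eqref{eq:expand} fails, and let $x\le y$. Then $x>6\delta$ and $\delta<\frac1{13}$. By Lemma~\ref{lem:phi}, lowering $x$ to $6\delta$ with $\delta$ fixed strictly increases $F$. Hence
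\[F<f(\delta):=2\ell(1-6\delta)-\ell(6\delta)+2\ell(7\delta)-\ell(1-7\delta)-3\ell(\delta).\]
On $(0,\frac1{13}]$ we have
\[f''(\delta)=\frac{72}{1-6\delta}+\frac5\delta-\frac{49}{1-7\delta}\ge72+65-107>0.\]
Furthermore, $f(0)=0$ and $13f(\frac1{13})=28\ln7-12\ln6-13\ln13<-0.35$. So $f\le0$ on $[0,\frac1{13}]$, and $F<0$. The set of all $(x,y)$ that violate \eqref{eq:expand} is compact, so $F\le-c$ on it for some constant $c>0$. Since $(n+1)^4e^{-cn}<1$ for large $n$, the two permutations exist. As $n_v\le B'$, we find them for every $O_v$ by exhaustive search. This defines the wiring.

Now consider a valid selection with defect $\delta$. Let $t(v):=1$ if $|P_v|\ge|M_v|$, and $t(v):=-1$ otherwise. An equation is satisfied by $t$ unless it has $\bot$ or its pattern disagrees with $t$. By \eqref{eq:valid} and \eqref{eq:expand}, the number of equations of the second kind is at most
\[\sum_v\min\{|P_v|,|M_v|\}\le\sum_vn_v(6\delta_v+\eta)=(18\delta+3\eta)N.\]
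By \eqref{eq:no}, the assignment $t$ satisfies at most $(1+\eps)N/2$ equations. Hence $1-19\delta-3\eta\le(1+\eps)/2$, and so $\delta\ge(1-\eps-6\eta)/38>0.026$.
\end{proof}

\paragraph*{Four Layers}

A selection uses only one of the four patterns of each equation. To use all of them, we take four copies of the slots. They are indexed by the \emph{layers}
\[\Gamma:=\{g\in\{-1,1\}^3: g_1g_2g_3=1\}.\]
We number the layers by $\num g\in\{0,1,2,3\}$. A \emph{port} is a tuple $(i,j,E,g)$ consisting of a class $(i,j)$, a slot $E\in\{1,\dots,N\}$ and a layer $g$. There are $24N$ ports. A \emph{configuration} is a triple $(C,a,g)$ of an equation, one of its patterns and a layer. Its six ports are $(i,j,\sigma_{ij}(C,a),g)$, one for each class.

\begin{lemma}\label{lem:layers}
Fix a system and a wiring.
\begin{enumerate}
\item[(a)] In a Yes-instance there are at least $4N(1-\eps)$ configurations such that no two share a port or the pair $(C,a)$.
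\item[(b)] If every valid selection has defect at least $\delta$, then every family of configurations in which no two share a port has at most $4N(1-\delta)$ members.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $t$ satisfy at least $(1-\eps)N$ equations. For each satisfied equation $C$ and each layer $g$, we take the configuration $(C,a,g)$ with $a_j:=g_j\,t(v_j(C))$. The vector $a$ is a pattern of $C$ since $g_1g_2g_3=1$, and different layers give different patterns. Within one layer, all chosen equations in $O_v$ give $v$ the same value. So they occupy different slots.

(b) Any two patterns of an equation agree in some coordinate $j$, and thus occupy the same slot in class $(1,j)$. Hence each equation occurs at most once in each layer. The members of the family in one layer therefore form a valid selection, so there are at most $N(1-\delta)$ of them.
\end{proof}

\section{Hardness of Vector Packing and Covering}\label{sec:vec}

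In this section and the next, each item has a \emph{label} $\lambda\in\mathbb Z^d$, where $d$ is a constant and all entries have absolute value at most $N$. We read the entries as digits in base $Q:=8N$ and define the linear map
\[\xi(\lambda):=10^{-4}\,Q^{-d}\sum_{k=1}^d\lambda_kQ^{k-1}.\]
If $\lambda$ is a signed sum of at most seven labels, all its digits have absolute value less than $Q$. Consequently,
\begin{equation}\label{eq:digits}
|\xi(\lambda)|<10^{-4},\text{ and $\xi(\lambda)$ has the sign of the last non-zero digit of $\lambda$.}
\end{equation}
In particular, $\xi(\lambda)=0$ only for $\lambda=0$. The first twelve digits are six \emph{class digits} with unit vectors $e_{ij}$ and six \emph{slot digits} with unit vectors $f_{ij}$.

\paragraph*{Construction}

Let a system and a wiring be given. We add five \emph{layer digits}. Let the six vectors $k_{ij}$ be the five unit vectors of these digits and the negative of their sum. Up to scaling, the only linear relation among them is $\sum_{i,j}k_{ij}=0$.

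We create one item for each port $(i,j,E,g)$, with label
\[e_{ij}+E\,f_{ij}+\num g\,k_{ij}.\]
For each equation $C$ and each of its patterns $a$, we create one \emph{closing item} with label
\[-\sum_{i,j}\big(e_{ij}+\sigma_{ij}(C,a)\,f_{ij}\big).\]
The item with label $\lambda$ is the vector $\big(\frac17+\xi(\lambda),\,\frac17-\xi(\lambda)\big)$. There are $28N$ items in total.

The two coordinates of each item add up to $\frac27$. So a bin holds at most seven items, and at least seven are needed to cover it. A set of exactly seven items fits into a bin if and only if it covers a bin, and by \eqref{eq:digits} this happens if and only if its labels sum to zero. We call such a set \emph{full}.

\paragraph*{Assignment to Packing}

The six ports of a configuration $(C,a,g)$ and the closing item of $(C,a)$ form a full set. In a Yes-instance, Lemma~\ref{lem:layers}(a) gives $T\ge4N(1-\eps)$ disjoint full sets. So we can cover $T$ bins. If we put each remaining item into a bin of its own, we get a packing with $28N-6T\le4N(1+6\eps)$ bins.

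\paragraph*{Packing to Selection}

\begin{lemma}\label{lem:vecfull}
Every full set contains the six ports of a configuration.
\end{lemma}

\begin{proof}
The class digits of a port add up to $1$, and those of a closing item add up to $-6$. So a full set consists of six ports and one closing item, say that of $(C,a)$. The class digits show that there is one port in each class. The slot digits show that the port in class $(i,j)$ has slot $\sigma_{ij}(C,a)$. If $g_{ij}$ is its layer, the layer digits give $\sum_{i,j}\num{g_{ij}}k_{ij}=0$. Hence all six layers are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vec}]
Suppose that every valid selection has defect at least $\delta$. By Lemmas~\ref{lem:vecfull} and~\ref{lem:layers}(b), a solution has $T\le4N(1-\delta)$ bins whose content is a full set. In a packing, every other bin holds at most six items. So the number of bins is at least
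\[T+\frac{28N-7T}{6}\ge4N\Big(1+\frac\delta6\Big).\]
In a covering, every other bin needs at least eight items. So the number of covered bins is at most
\[T+\frac{28N-7T}{8}\le4N\Big(1-\frac\delta8\Big).\]
We compare this with the bounds for Yes-instances. The two gaps are
\[\frac{1+\delta/6}{1+6\eps}\qquad\text{and}\qquad\frac{1-\eps}{1-\delta/8}.\]
For $\delta=0.177$ they exceed $1.029$ and $1.022$. For $\delta=0.026$ they exceed $1.0043$ and $1.0032$.

Assume that an algorithm has an asymptotic ratio below the gap. We choose $D$, and hence $N$, so large that its $o(\OPT)$ term does not matter. Given a system from Lemma~\ref{lem:system}, we construct a wiring and the items, and run the algorithm. We accept if its solution is better than the bound above allows. A Yes-instance is accepted for every wiring.

With the wiring of Lemma~\ref{lem:det} and $\delta=0.026$, every No-instance is rejected, so $P=NP$. With a random wiring and $\delta=0.177$, a No-instance is rejected with probability at least $\frac34$ by Lemma~\ref{lem:rand}. Sampling the permutations with fair coins changes this probability only negligibly. Thus $NP\subseteq coRP$, which implies $NP=ZPP$.
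\end{proof}

\section{Hardness of Rectangle Packing}\label{sec:geo}

A set of rectangles cannot be forced to lie side by side and on top of each other at the same time. So we cannot test a single sum in both directions, as we did for vectors. Instead, we use a grid in which the widths bound each row sum from above and the heights bound each column sum from below. Since both add up to the same total, all these sums are forced to be zero.

\paragraph*{Construction}

We keep the class digits and the slot digits. We add two layer digits, in which we define $k_1:=(1,0)$, $k_2:=(0,1)$ and $k_3:=(-1,-1)$. The last digit is a \emph{shape digit} with unit vector $e_*$. Let
\[\alpha:=(1,0,-1)\qquad\text{and}\qquad\beta:=(3,1,-1,-3).\]
The port $(i,j,E,g)$ gets the label
\[e_{ij}+E\,f_{ij}+(-1)^i\num g\,k_j+\alpha_i\beta_j\,e_*.\]

For a configuration $(C,a,g)$, let $\Lambda_{ij}$ be the label of its port in class $(i,j)$. We extend these six labels to the unique $3\times4$ array $\Lambda$ whose rows and columns all sum to zero; see Figure~\ref{fig:array}. We call the six new entries the \emph{border}.

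\begin{figure}[ht]
\[\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|c||c|}\hline
\Lambda_{11}&\Lambda_{12}&\Lambda_{13}&-\Lambda_{11}-\Lambda_{12}-\Lambda_{13}\\ \hline
\Lambda_{21}&\Lambda_{22}&\Lambda_{23}&-\Lambda_{21}-\Lambda_{22}-\Lambda_{23}\\ \hline\hline
-\Lambda_{11}-\Lambda_{21}&-\Lambda_{12}-\Lambda_{22}&-\Lambda_{13}-\Lambda_{23}&\sum_{i\le2,\,j\le3}\Lambda_{ij}\\ \hline
\end{array}\]
\caption{The twelve labels of a configuration.}
\label{fig:array}
\end{figure}

The layer digits of the ports cancel in every row and every column. Hence the border has layer digits zero and depends only on $(C,a)$. Since $\alpha$ and $\beta$ both sum to zero, the shape digit of $\Lambda_{rc}$ is $\alpha_r\beta_c$ in all twelve positions.

We create one item for each port, and six \emph{border items} for each pair $(C,a)$, one for each border entry. This gives $48N$ items. The \emph{type} of an item is its position $(r,c)$ in the array. The item with label $\lambda$ is the rectangle with
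\[\text{width }\tfrac14+\xi(\lambda)\qquad\text{and}\qquad\text{height }\tfrac13-\xi(\lambda).\]

\paragraph*{Assignment to Packing}

\begin{lemma}\label{lem:fit}
The six ports of a configuration $(C,a,g)$ and the six border items of $(C,a)$ fit into one bin without rotations.
\end{lemma}

\begin{proof}
Let $X_{r,c}$ be the total width of the first $c$ items in row $r$ of the array. Let $Y_{r,c}$ be the total height of the first $r$ items in column $c$. We place the item of type $(r,c)$ at
\[[X_{r,c-1},X_{r,c}]\times[Y_{r-1,c},Y_{r,c}].\]
All rows and columns of $\Lambda$ sum to zero, so $X_{r,4}=Y_{3,c}=1$ and the items lie inside the bin.

Items in the same row or the same column do not overlap. By \eqref{eq:digits}, $X_{r,c}$ and $Y_{r,c}$ are within $10^{-4}$ of $c/4$ and $r/3$. So two items do not overlap if their rows or their columns differ by at least two.

It remains to check the diagonal neighbors. For $r\le2$ and $c\le3$ we have
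\[X_{r,c}-X_{r+1,c}=\xi\Big(\sum_{c'\le c}(\Lambda_{r,c'}-\Lambda_{r+1,c'})\Big),\qquad Y_{r,c+1}-Y_{r,c}=\xi\Big(\sum_{r'\le r}(\Lambda_{r',c}-\Lambda_{r',c+1})\Big).\]
The shape digits of the two arguments are
\[(\alpha_r-\alpha_{r+1})(\beta_1+\dots+\beta_c)>0\qquad\text{and}\qquad(\alpha_1+\dots+\alpha_r)(\beta_c-\beta_{c+1})>0.\]
By \eqref{eq:digits}, both differences are positive. Therefore item $(r+1,c)$ lies to the left of item $(r,c+1)$, and item $(r,c)$ lies below item $(r+1,c+1)$.
\end{proof}

In a Yes-instance, Lemma~\ref{lem:layers}(a) thus gives $T\ge4N(1-\eps)$ bins with twelve items each. With one bin for each remaining item, we use $48N-11T\le4N(1+11\eps)$ bins. This packing is feasible in all three variants of the problem.

\paragraph*{Packing to Selection}

First, we show that rotations do not help to fill a bin.

\begin{lemma}\label{lem:rot}
With rotations, a bin holds at most twelve items. Any twelve items that fit into a bin with rotations also fit without rotations.
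\end{lemma}

\begin{proof}
Each item has area at least $\frac1{12}-10^{-4}$, so thirteen items do not fit. Consider a bin with twelve items, and call a point \emph{free} if it is not in the interior of an item. The free area is at most $0.0012$.

Call a horizontal or vertical line \emph{mixed} if it meets the interior of a rotated item and the interior of an unrotated one. All side lengths exceed $\frac15$, so such a line meets at most four items. The length they cover on it is within $0.0004$ of $(3p+4q)/12$ for some integers $p,q\ge1$. This length is at most $1$, and $3p+4q=12$ has no positive solution, so $3p+4q\le11$. Hence the free length on a mixed line exceeds $\frac1{13}$. It follows that the points that are free or lie on a mixed line have total area at most
\[0.0012\cdot(1+13+13)<\tfrac1{25}.\]

Assume that the bin contains a rotated item $R$ and an unrotated item $R'$. The points whose horizontal line meets the interior of $R$ and whose vertical line meets the interior of $R'$ form a rectangle of area more than $\frac1{25}$. One of these points is not free and lies on no mixed line. The item containing it is then both rotated and unrotated, a contradiction.

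So all items have the same orientation. If they are all rotated, we reflect the bin in its diagonal.
\end{proof}

Every geometric packing without rotations is a demand packing. Hence it suffices to analyze the latter.

\begin{lemma}\label{lem:geofull}
In a demand packing, a bin holds at most twelve items. If it holds twelve, it contains the six ports of a configuration.
\end{lemma}

\begin{proof}
In the first step, we arrange the items in a grid. All heights exceed $\frac14$, so each point lies in at most three of the intervals. Therefore the intervals can be split into three families of pairwise disjoint intervals. All widths exceed $\frac15$, so each interval contains one of the points $\frac15,\frac25,\frac35,\frac45$. Thus each family has at most four members, and the bin holds at most twelve items.

If it holds twelve, then each of them contains exactly one of the four points. They form a $3\times4$ \emph{grid}, whose rows are the families and whose columns correspond to the points. Each grid row has total width at most $1$, so its $\xi$-values sum to at most $0$. Each grid column has total height at most $1$, so its $\xi$-values sum to at least $0$. Adding over all rows and over all columns shows that all these sums are $0$. By \eqref{eq:digits}, the labels in every grid row and every grid column sum to the zero vector.

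In the next step, we determine the types. The class digits of an item depend only on its type. They add up to $1$ for a port, to $-2$ for the types $(3,j)$ with $j\le3$, to $-3$ for the types $(i,4)$ with $i\le2$, and to $6$ for the type $(3,4)$. Three of these numbers sum to zero only as
\[1+1-2\qquad\text{or}\qquad6-3-3,\]
and four of them only as
\[1+1+1-3\qquad\text{or}\qquad6-2-2-2.\]
Comparing the individual class digits in each case, we see that every grid column carries the types of one column of the array. Likewise, every grid row carries the types of one row of the array. A grid row thus contains types from all four array columns, so the four grid columns correspond to four different array columns. Hence each type occurs exactly once.

In the last step, we identify the ports. Let the item of type $(3,4)$ belong to the pair $(C,a)$. The items outside its grid row and its grid column are the six ports. In a grid whose rows and columns sum to zero, each entry equals the sum of the entries outside its row and column. So the slot digits show that the port in class $(i,j)$ has slot $\sigma_{ij}(C,a)$.

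Let $g_{ij}$ be the layer of this port, and recall that the border has layer digits zero. The grid column containing the types $(1,j)$ and $(2,j)$ gives $g_{1j}=g_{2j}$. The grid row containing the types $(1,j)$ gives $\sum_j\num{g_{1j}}k_j=0$, that is, $g_{11}=g_{12}=g_{13}$. So all six ports have the same layer $g$, and they are the ports of $(C,a,g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geo}]
Suppose that every valid selection has defect at least $\delta$, and consider a packing in any of the three variants. By Lemmas~\ref{lem:rot}, \ref{lem:geofull} and~\ref{lem:layers}(b), it has $T\le4N(1-\delta)$ bins with twelve items. Every other bin holds at most eleven. So the number of bins is at least
\[T+\frac{48N-12T}{11}\ge4N\Big(1+\frac\delta{11}\Big).\]
A Yes-instance needs at most $4N(1+11\eps)$ bins. The quotient of the two bounds exceeds $1.016$ for $\delta=0.177$, and it exceeds $1.0023$ for $\delta=0.026$. We conclude with Lemmas~\ref{lem:rand} and~\ref{lem:det} as in the proof of Theorem~\ref{thm:vec}.
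\end{proof}

\section{Conclusion}

We have raised the asymptotic lower bound for Geometric Bin Packing to $1.016$ and the one for two-dimensional Vector Bin Packing to $1.029$. A considerable gap to the upper bounds of \cite{BK14,KMS23} remains open for both problems. Our reductions turn a defect $\delta$ into the ratios $1+\delta/11$ and $1+\delta/6$. A better analysis of the wiring would improve all our bounds at once, but these ratios cannot exceed $\frac{12}{11}$ and $\frac76$. It is also open whether the random wiring of Lemma~\ref{lem:rand} can be replaced by an explicit one, which would give the larger constants under $P\ne NP$.

\end{document}
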